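\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bad}{\mathrm{Bad}}

\title{Coding beats indivisibility\\ for the $k$-nearest neighbor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I/O lower bounds for reporting problems usually assume that records are \emph{indivisible}. We show that for $k$-nearest neighbors ($k$-NN) in the $\ell_\infty$ metric, this assumption changes the complexity by a polynomial factor. With $n$ points and block size $B$, the results are:
\begin{itemize}
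\item In dimension $d=\kappa\log n$, a data structure of almost linear size finds the exact $k$ nearest neighbors in $O((n^{1-\delta}+k)\sqrt{\log n}/B)$ I/Os, where $1/\delta=O(\log\kappa\log\log\kappa)$ for large $\kappa$. The same holds for orthogonal range reporting. Chan's data structure has $1/\delta=O(\kappa\log\kappa)$, and our bound nearly matches the best \emph{offline} algorithm.
\item In the indexability model, polynomial space forces $\Omega(k)$ I/Os already in dimension $O(\log n)$, even if the search is free and any approximation factor below $3$ is allowed.
\item For suitable $k$ and $B=n^{\Omega(1)}$ both bounds apply. Then indivisible records gain only a constant factor from block transfers, while coded records gain a factor $\Omega(B/\sqrt{\log n})$.
\end{itemize}
The main tool is a way of tabulating many low-degree polynomials so that all of them can be evaluated at a Boolean point with about one lookup each. Every address is a short hash of the point. The information lost by hashing creates errors, and we confine them to a subspace that the decoder discards.
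\end{abstract}

\section{Introduction}

Suppose that a table on disk has a billion rows and a hundred numerical attributes, and that an analyst asks for the million rows closest to a given one. A database system has two plans. It can locate the rows with an index and fetch them one at a time, or it can scan the table. A third plan, reading a few blocks that consist mostly of answers, would be far better. But with a hundred attributes there are too many possible answers for any layout to keep all of them together.

This reasoning can be made rigorous if every block is a collection of rows. We show that it fails if a block may hold sums of pieces of many rows.

\paragraph{$k$-nearest neighbors}
We are given a set $P$ of $n$ points in $d$ dimensions. A $k$-NN query specifies a point $q$ and a number $k$, and asks for the $k$ points of $P$ closest to $q$. In the $c$-approximate version, written $(c,k)$-NN, any $k$ points within $c$ times the $k$th smallest distance may be returned. We use the $\ell_\infty$ metric. Its balls are boxes, so the problem is closely tied to orthogonal range reporting, and it includes partial match as a special case~\cite{Indyk}.

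We write $d=\kappa\log n$. Under the Strong Exponential Time Hypothesis, polynomial preprocessing time cannot give query time $n^{1-\delta}$ with $\delta>0$ independent of $\kappa$~\cite{Williams}. The question is how fast $\delta$ must decay. For a batch of $n$ queries one can have $1/\delta=O(\log\kappa)$~\cite{AWY,Chan}. For a single query, the bound in~\cite{Chan} is $1/\delta=O(\kappa\log\kappa)$.

\paragraph{Models of computation}
In the \emph{I/O model}~\cite{AV} a block has room for $B$ records, and only block transfers are counted. The \emph{indexability model}~\cite{HKMPS} requires each block to be a set of at most $B$ records. In return, it charges a query only for the smallest number of blocks that contain an answer, and nothing for finding them.

Goswami, Jacob and Pagh~\cite{GJP} proved that polynomial-space indexing schemes for $(c,k)$-NN in $\ell_\infty$, with $c<3$, need $\Omega(k)$ I/Os in dimension $O(k\log(n/k))$. They observed that the known static external memory data structures can all be turned into indexing schemes, and so took such bounds as strong evidence about the I/O model. We ask whether that inference is sound for $k$-NN.

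\subsection{Our results}

Table~\ref{table} gives an overview. Logarithms are binary, and $\varphi(x)=\log x\log\log x$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
\textbf{Model}&\textbf{Dimension}&\textbf{Factor}&\textbf{Query cost}&\textbf{Source}\\
\hline\hline
indexability&$O(k\log(n/k))$&$c<3$&$\Omega(k)$&\cite{GJP}\\
indexability&$O(\log n)$&$c<3$&$\Omega(k)$&Thm.~\ref{lower}\\
\hline
RAM, $k=1$&$\kappa\log n$&exact&$n^{1-1/O(\kappa\log\kappa)}$&\cite{Chan}\\
RAM, $k=1$&$\kappa\log n$&exact&$n^{1-1/O(\varphi(\kappa))}$&Sec.~\ref{sec:knn}\\
I/O&$\kappa\log n$&exact&$O\big((n^{1-1/O(\varphi(\kappa))}+k)\sqrt{\log n}/B\big)$&Thm.~\ref{upper}
\end{tabular}
\caption{The lower bounds allow any polynomial space, and assume $k\le n^{1-\Omega(1)}$ and $B\le(n/2k)^{1/4}$. The upper bounds use space for $n^{1+\gamma}$ records, for any constant $\gamma>0$. Here $\kappa$ is a large constant.}\label{table}
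\end{table}

\begin{theorem}[L-infinity metric data structure]\label{upper}
Let $d=\kappa\log n$ with $\kappa\ge1$, let $B\le\sqrt n$, and let $0<\gamma\le1/8$. For some
$\delta=\Omega\big(\gamma/\varphi(2\kappa/\gamma)\big)$
there is a data structure of $O(n^{1+\gamma}/B)$ blocks that answers exact $k$-NN queries in $\ell_\infty$ using
\[
O\!\left(\frac{n^{1-\delta}+k}{B}\,\sqrt{\log n}\right)\ \text{I/Os}
\]
and internal memory for $O(n^\gamma B)$ records. Within the same bounds it reports the $k$ points in an axis-parallel query box. If $d\ge\log^{5/4}n$, the factor $\sqrt{\log n}$ can be omitted. With probability at least $1-1/n$ over the preprocessing, these guarantees hold for all queries simultaneously.
\end{theorem}

The hidden constants are absolute, so $\kappa$ may grow with $n$.

\begin{theorem}[Lower bound in logarithmic dimension]\label{lower}
Let $k\le n/4$, $B\le(n/2k)^{1/4}$ and $S\ge1$, and put $a=\lceil4\log(2Sn)/\log(n/2k)\rceil$. There is a set of $n$ points in dimension $64a\lceil\log n\rceil$ on which every indexing scheme with $S$ blocks for $(c,k)$-NN in $\ell_\infty$, $c<3$, needs at least $k/a$ I/Os for some query.
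\end{theorem}

\begin{corollary}[Separation of the two models]\label{separation}
For all constants $A\ge1$ and $0<\gamma\le1/8$ there is a constant $\varepsilon>0$ such that the following holds for $k=\lceil n^{1-\varepsilon}\rceil$, all $B\le n^{\varepsilon/5}$, and some $d=O(\log n)$.
\begin{itemize}
\item Indexing schemes with $n^A$ blocks need $\Omega(k)$ I/Os for $(c,k)$-NN in $\ell_\infty$, for every $c<3$.
\item In the I/O model, $O(n^{1+\gamma}/B)$ blocks suffice to answer exact $k$-NN queries in $\ell_\infty$ with $O((k/B)\sqrt{\log n})$ I/Os, search included.
\end{itemize}
\end{corollary}

\paragraph{Discussion.}
Reporting $k$ records never costs an indexing scheme more than $k$ I/Os, and in general it costs any data structure $\Omega(k/B)$. The gap in Corollary~\ref{separation} is therefore the largest possible, up to $O(\sqrt{\log n})$. It does not come from compression, since our records may carry arbitrary satellite data.

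The saving in search cost does not depend on free computation either. For $B=1$ the structure can be built and queried efficiently on a word RAM. With near-linear preprocessing time, a saving of $\delta=\omega(1/\log\kappa)$ would improve on the fastest known algorithm for offline Orthogonal Vectors~\cite{AWY}. We are within a factor $O(\log\log\kappa)$ of that point.

The result has limits. The saving $\delta$ tends to $0$ as $\kappa$ grows, the separation needs large $k$, and the constants are far too large for practical use.

\subsection{Related work}

\paragraph{Lower bounds based on indivisibility}
Hellerstein et al.~\cite{HKMPS} proved trade-offs for orthogonal range reporting in the indexability model. Goswami et al.~\cite{GJP} extended the model to approximate answers, and showed that factor $3$ can be achieved with $\lceil k/B\rceil$ I/Os in every metric. Theorem~\ref{lower} uses their ingredients, namely Indyk's embedding~\cite{Indyk} and an expander. It needs expansion only for sets of $a$ points rather than $k$, which accounts for the lower dimension.

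\paragraph{Upper bounds without indivisibility}
Iacono and P\u{a}tra\c{s}cu~\cite{IP} used hashing to improve external memory dictionaries. Li, Li and Liu~\cite{LLL} recently used network coding to improve external integer sorting. Those gains are at most logarithmic.

\paragraph{Range searching in moderate dimensions}
Chan~\cite{Chan} gave the online and offline bounds quoted above. For partial match, Andoni, Jiang and Weinstein~\cite{AJW} and Gajulapalli et al.~\cite{GGKS} gave other data structures whose saving is about $1/\kappa$ in the exponent. Our filter is the Razborov--Smolensky polynomial, used as in Abboud, Williams and Yu~\cite{AWY}. The reduction in Section~\ref{sec:tree} follows Chan's idea of passing to a Boolean problem by means of range trees. Those algorithms evaluate their polynomials by fast matrix multiplication, which needs a batch of queries. Section~\ref{sec:tables} replaces that step.

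\paragraph{Algebraic data structures}
Kedlaya and Umans~\cite{KU} evaluate a polynomial from tables indexed by residues of the input. Their tables are exponential in the number of variables, which is too large here. Larsen and Williams~\cite{LW} speed up online matrix-vector products over the Boolean semiring. Alman and Vassilevska Williams~\cite{AVW} give a data structure for thin matrix products in which both factors are known at preprocessing time. Our use of the concentration of the degree of a monomial is inspired by the protocols for generalized addressing~\cite{PRS,Ambainis} and by the lemma of Croot, Lev and Pach~\cite{CLP}. Lemma~\ref{straighten} is a version of the classical straightening of monomials by symmetric polynomials~\cite{GS}.

\paragraph{Organization:}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:tables} constructs the tables, and Section~\ref{sec:ds} uses them to prove Theorem~\ref{upper}. Section~\ref{sec:lower} proves Theorem~\ref{lower} and Corollary~\ref{separation}. Section~\ref{sec:open} lists open problems.

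\section{Preliminaries}\label{sec:prelim}

A \emph{record} is a bit string of a fixed length, at least $d\log n$. It contains the coordinates of a point $p$, a distinct identifier $\id(p)$, and any satellite data. In the I/O model a block is an arbitrary bit string as long as $B$ records.

\begin{definition}[Indexing scheme]
An indexing scheme for $(c,k)$-NN is a family of subsets of $P$, called blocks, each of size at most $B$. The cost of a query is the least number of blocks whose union contains a valid answer.
\end{definition}

Put $D=2d$. For each coordinate $j$, order $P$ lexicographically by $(p_j,\id(p))$ and also by $(-p_j,\id(p))$. This gives $D$ total orders.

\begin{definition}[Dominance query]
A dominance query specifies a prefix $I_j$ of the $j$th order for each $j\in[D]$, by a test that can be applied to a record. Its answer is $I_1\cap\dots\cap I_D$.
\end{definition}

Box queries are dominance queries. There are at most $(n+1)^D$ choices of prefixes.

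We use the inequalities of Hoeffding and Chernoff. One form of the latter says that a sum $X$ of independent variables in $[0,g]$ satisfies
\begin{equation}\label{chernoff}
\Pr[X\ge t]\le2^{-t/g}\qquad\text{whenever }t\ge6\,\mathbb E X.
\end{equation}

\section{Evaluating many polynomials by table lookup}\label{sec:tables}

A function of $u\in\{0,1\}^m$ can be evaluated with one lookup in a table of size $2^m$. For a large batch of low-degree polynomials we achieve about one lookup per polynomial with much smaller tables.

The lookups are indexed by the points $z$ of a finite vector space. Together, the values read form a function of $z$, and the desired outputs appear as the coefficients of its monomials of typical degree. Every error term has atypical degree.

\subsection{Reading one variable}

Let $e_j$ denote the elementary symmetric polynomial of degree $j$, and write $|\alpha|=\sum_i\alpha_i$.

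\begin{lemma}\label{straighten}
Every monomial $z^\alpha$ in $w$ variables is an integer combination of products $z^\beta e_{j_1}\cdots e_{j_t}$ of total degree $|\alpha|$, with $|\beta|\le w^2$ and $t\le\max_i\alpha_i$.
\end{lemma}

\begin{proof}
We use induction on $\sum_i\alpha_i^2$. Number the variables so that $\alpha_1\ge\dots\ge\alpha_w$, and put $\alpha_{w+1}=0$. If all gaps $\alpha_j-\alpha_{j+1}$ are at most $1$, then $|\alpha|\le w^2$ and we take $t=0$. Otherwise let the $j$th gap be at least $2$, and let $\alpha'=\alpha-\mathbf 1_{[j]}$. Then
\[
z^\alpha=e_j\,z^{\alpha'}-\sum_{|J|=j,\ J\ne[j]}z^{\alpha'+\mathbf 1_J}.
\]
The first $j$ entries of $\alpha'$ are strictly larger than the others. Hence each $\alpha'+\mathbf 1_J$ in the sum has a smaller sum of squares than $\alpha$, and its entries are at most $\alpha_1$. The vector $\alpha'$ also has a smaller sum of squares, and its entries are at most $\alpha_1-1$. Apply the induction hypothesis to all these monomials.
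\end{proof}

\begin{lemma}\label{majority}
For every even $E\ge2$ there is an integer polynomial $\Phi(g_1,\dots,g_E;h_1,\dots,h_E)$ such that, for both $v=0$ and $v=1$,
\[
\Phi(g;\,vg+\rho)=v\prod_{i=1}^Eg_i+\sum_{J\subseteq[E],\ |J|\ge E/2}c_{v,J}\prod_{i\in J}\rho_i\prod_{i\notin J}g_i
\]
with integer coefficients $c_{v,J}$.
\end{lemma}

\begin{proof}
Let $\phi$ be the multilinear integer polynomial that equals $1$ on the Boolean vectors with at least $E/2$ ones, and $0$ on the other Boolean vectors. Both $\phi(y)$ and $\phi(\mathbf 1-y)-1$ vanish on Boolean vectors of weight less than $E/2$. By M\"obius inversion, neither has a monomial of degree less than $E/2$. So the same is true of $\phi(v\mathbf 1+y)-v$ for $v\in\{0,1\}$. Take $\Phi=g_1\cdots g_E\,\phi(h_1/g_1,\dots,h_E/g_E)$, which is a polynomial because $\phi$ is multilinear.
\end{proof}

\begin{lemma}\label{onevariable}
For every integer $r\ge16$ there exist
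\begin{itemize}
\item a field $\F$ whose size is $O(\log^2r)$ and has the form $2^{2^j}$,
\item sets $Z$ and $H$ of size $2^{O(\varphi(r))}$, and maps $h_z:\{0,1\}^r\to H$ for $z\in Z$,
\item a basis $(\chi_\alpha)$ of the functions $Z\to\F$, with at most a $1/r$ fraction of its indices declared \emph{atypical} and the rest \emph{typical},
\end{itemize}
with the following property. For every $f\in[r]$ and every typical $\alpha$ there is a function $G_{f,\alpha}:Z\times H\to\F$ such that, for all $v\in\{0,1\}^r$, the function
\[
z\mapsto G_{f,\alpha}(z,h_z(v))-v_f\,\chi_\alpha(z)
\]
is a linear combination of atypical basis functions.
\end{lemma}

\begin{proof}
Let $w$ be the least multiple of $8$ that is at least $2^{19}\ln r$. Let $Q$ be the least number of the form $2^{2^j}$ that is at least $16w$. Then $Q\le(16w)^2$. Put $\F=\F_Q$ and $Z=\F^{32w}$. As a basis take the monomials $\chi_\alpha=z^\alpha$ with $\alpha\in\{0,\dots,Q-1\}^{32w}$.

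Fix sets $U_1,\dots,U_r$ of $w$ variables each, any two of which share at most $w/8$ variables. To see that they exist, split the variables into $w$ groups of $32$ and let each set pick a random variable from each group. By Hoeffding's inequality, a given pair fails with probability at most $e^{-9w/512}<r^{-2}$.

Write $\deg_f$ for the total degree in the variables of $U_f$, and let $M=w(Q-1)/2$. Call $\alpha$ typical if
\[
|\deg_f z^\alpha-M|\le Qw/512\qquad\text{for all }f\in[r].
\]
By Hoeffding's inequality, the atypical fraction is at most $2re^{-w/2^{17}}\le2r^{-3}\le1/r$.

The address $h_z(v)$ is the vector with entries
\[
h_j=\sum_{f'=1}^rv_{f'}\,e_j(z_{U_{f'}}),\qquad w/4\le j\le w,
\]
where $z_U$ denotes the variables in $U$. Thus $|H|\le|Z|=Q^{32w}=2^{O(\varphi(r))}$. For fixed $f$ and $v$ we have, as polynomials in $z$,
\begin{equation}\label{split}
h_j=v_f\,e_j(z_{U_f})+\rho_j,\qquad \deg_f\rho_j\le w/8\le j-w/8,
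\end{equation}
because $e_j$ is multilinear and every other $U_{f'}$ has at most $w/8$ variables in $U_f$.

Now fix $f$ and a typical $\alpha$. Apply Lemma~\ref{straighten} to the part of $z^\alpha$ in the variables $U_f$. Each resulting product has degree at least $M-Qw/512\ge7Qw/16$ and has fewer than $Q$ symmetric factors. The monomial $z^\beta$ contributes at most $w^2\le Qw/16$ to the degree. The factors $e_j$ with $j<w/4$ contribute at most $Qw/4$. The remaining factors therefore contribute at least $Qw/8$, so there are at least $E=Q/8$ of them. Singling out $E$ of these in each product gives
\[
z^\alpha=\sum_s\pi_s(z)\prod_{i=1}^Ee_{j(s,i)}(z_{U_f}),\qquad j(s,i)\ge w/4,
\]
where the $\pi_s$ are polynomials with $\deg_f\pi_s+\sum_ij(s,i)\le\deg_fz^\alpha$. Define
\[
G_{f,\alpha}(z,h)=\sum_s\pi_s(z)\,\Phi\big(e_{j(s,1)}(z_{U_f}),\dots,e_{j(s,E)}(z_{U_f});\ h_{j(s,1)},\dots,h_{j(s,E)}\big).
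\]

Substitute~\eqref{split} and apply Lemma~\ref{majority}. The result is $v_fz^\alpha$ plus error terms. In each error term, at least $E/2$ factors $e_j(z_{U_f})$ have been replaced by $\rho_j$. Each replacement lowers $\deg_f$ by at least $w/8$, so the error has
\[
\deg_f\ \le\ M+\frac{Qw}{512}-\frac{Qw}{128}\ <\ M-\frac{Qw}{512}.
\]
To express the error in our basis we reduce with $z_i^Q=z_i$, which never raises an exponent. Hence all its monomials are atypical.
\end{proof}

\subsection{Reading a monomial}

To read a product of variables we take a product of copies of Lemma~\ref{onevariable}, each of which sees a short list of variables. Only a tiny fraction of the product basis is typical in every component. So we allow atypical components but fix their number, which any error will increase.

\begin{lemma}[Lookup tables]\label{tables}
Let $\ell\ge1$, $\nu\ge32$ and $m\le8\nu\ell$ be integers. There exist a field $\F$ of characteristic $2$ and size $O(\log^2(\nu\ell))$, sets $Z,H$ of size $2^{O(\ell\varphi(\nu))}$, an integer $N$ with
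\[
N\le|Z|=O\big((1+\sqrt\ell/\nu)N\big),
\]
maps $h_z:\{0,1\}^m\to H$ for $z\in Z$, and a matrix $\Pi\in\F^{N\times Z}$, with the following property. Let $V$ be a vector space over $\F$, and let $y_1,\dots,y_N$ be multilinear polynomials of degree at most $\ell$ in $m$ variables with coefficients in $V$. Then there is a table $T:Z\times H\to V$ such that
\[
(y_1(u),\dots,y_N(u))=\Pi\,\big(T[z,h_z(u)]\big)_{z\in Z}\qquad\text{for all }u\in\{0,1\}^m.
\]
\end{lemma}

\begin{proof}
Put $L=8\ell$, and add dummy variables so that $m=\nu L$. For $i\in[L]$ let $r_i=\lceil(m/i)^2\rceil\ge\nu^2$, and let list $i$ consist of $r_i$ independent uniform elements of $[m]$. Take one copy of Lemma~\ref{onevariable} with $r=r_i$ for each $i$. Its input $v$ consists of the bits of $u$ named in list $i$. The fields of the copies are nested, and we let $\F$ be the largest.

Let $Z$ and $H$ be the products of the sets of the $L$ copies, and define $h_z$ componentwise. Since $\varphi(r_i)=O(\varphi(\nu)+\log^2(2L/i))$ and $\sum_{i\le L}\log^2(2L/i)=O(L)$, both sets have the stated size. The products $\chi_\alpha(z)=\prod_i\chi_{\alpha_i}(z_i)$ form a basis of the functions $Z\to\F$. Let $\Bad(\alpha)$ be the set of $i$ for which $\alpha_i$ is atypical. For uniform $\alpha$, the events $i\in\Bad(\alpha)$ are independent and each has probability at most $\nu^{-2}$.

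\emph{Choosing the lists.} Call $\alpha$ \emph{usable} if the elements of every $X\subseteq[m]$ with $|X|\le\ell$ can be matched to distinct lists outside $\Bad(\alpha)$, each to a list that contains it. We claim that, over random lists and uniform $\alpha$, this has probability at least $7/8$.

The probability that, for some $j\le\ell$, more than $4j$ of the first $8j$ lists are bad is at most $\sum_{j\ge1}(2/\nu)^{8j}<1/100$. Fix an $\alpha$ for which this does not occur. For $1\le j\le\ell$, fix $4j$ lists among the first $8j$ that are not bad, and put $x=m/j\ge256$. Each of these lists misses a given $j$-element set with probability at most $\exp(-(j/m)(m/8j)^2)=e^{-x/64}$. If that set violates Hall's condition, at least $3j$ of the lists miss it. So the probability that some $j$-element set violates Hall's condition is at most
\[
\binom mj\,2^{4j}e^{-3jx/64}\le\big(16e\,x\,e^{-3x/64}\big)^j\le10^{-j}.
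\]
As $1/9+1/100<1/8$, the claim follows. Fix lists for which at least $3/4$ of all $\alpha$ are usable.

\emph{Choosing the outputs.} The variance of $|\Bad(\alpha)|$ is at most $L/\nu^2$. By Chebyshev's inequality, at least half of all $\alpha$ are usable and have $|\Bad(\alpha)|$ within $2\sqrt L/\nu$ of its mean. Hence there is a set $\mathcal A$ of usable indices, all with the same value of $|\Bad(\alpha)|$, whose size $N$ is at least $|Z|/(2+8\sqrt L/\nu)$. Let $\Pi$ map a function on $Z$ to its coefficients at the $\chi_\alpha$ with $\alpha\in\mathcal A$.

\emph{Filling the table.} For $\alpha\in\mathcal A$ and $|X|\le\ell$, fix a matching as above and define $G_{X,\alpha}(z,h)$ as a product of $L$ factors. If list $i$ is matched to an element that occurs at its position $f$, the $i$th factor is $G_{f,\alpha_i}(z_i,h_i)$. Otherwise it is $\chi_{\alpha_i}(z_i)$. Write $u^X=\prod_{i\in X}u_i$. Multiplying out with Lemma~\ref{onevariable} gives
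\[
G_{X,\alpha}(z,h_z(u))=u^X\chi_\alpha(z)+\big(\text{a combination of }\chi_{\alpha'}(z)\text{ with }\Bad(\alpha')\supsetneq\Bad(\alpha)\big).
\]
None of these $\alpha'$ lies in $\mathcal A$. Index the given polynomials by $\mathcal A$, write $y_\alpha(u)=\sum_Xu^XY_{X,\alpha}$, and set
\[
T[z,h]=\sum_{\alpha\in\mathcal A}\ \sum_{|X|\le\ell}G_{X,\alpha}(z,h)\,Y_{X,\alpha}.
\]
For $\alpha\in\mathcal A$, the coefficient of $\chi_\alpha$ in $z\mapsto T[z,h_z(u)]$ is $y_\alpha(u)$.
\end{proof}

\section{L-infinity metric data structure}\label{sec:ds}

Fix an integer $1\le\lambda\le d$. We aim to beat a scan by a factor $2^\lambda$. Put
\[
\mu=16d/\lambda,\qquad b=\lceil16D/\lambda\rceil,\qquad \nu=\lceil\mu^2\rceil,\qquad \omega=1+\sqrt\lambda/\nu,\qquad F=\binom{D+\lambda}{\lambda}.
\]
Call a quantity \emph{small} if it is at most $2^{O(\lambda\varphi(\mu))}$. The numbers $d$, $b^\lambda$ and $F$ are small, and so is the product of a constant number of small quantities.

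\begin{theorem}\label{general}
There is an absolute constant $C$ such that, with $R=2^{C\lambda\varphi(\mu)}$, a data structure of $R\lceil n/B\rceil$ blocks answers dominance queries with $k$ answers, and $k$-NN queries, in
\[
O\big(\omega\,(k+n/2^\lambda)/B+R\log n\big)
\]
I/Os, using internal memory for $RB$ records. With probability at least $1-1/n$ this holds for all queries.
\end{theorem}

If $2^{\lambda\varphi(\mu)}>n$, a scan meets the bound. We therefore assume that all small quantities are $n^{O(1)}$, and also that $B\le n$. Apply Lemma~\ref{tables} with $\ell=2\lambda$ and $m=Db\le8\nu\ell$. The resulting $Z$, $H$ and $N$ have small size, and $|Z|=O(\omega N)$. Put $g=4^\lambda NB$.

\subsection{Points on a grid}\label{sec:grid}

A \emph{chunk} is a set of at most $g$ records, in which each record $p$ has labels $a_1(p),\dots,a_D(p)\in[b]$. Given thresholds $\tau\in[b]^D$, we say that $p$ \emph{matches} if $a_j(p)<\tau_j$ for all $j$. We describe how to retrieve the matching records, together with a few others.

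\paragraph{The filter.}
Encode $\tau$ by the $Db$ bits $u_{j,a}$, where $u_{j,a}=1$ exactly when $a\ge\tau_j$. Draw uniform bits $\sigma_{ij}$, independently for each chunk, and define over $\F_2$
\[
\psi_p(u)=\prod_{i=1}^{2\lambda}\Big(1+\sum_{j=1}^D\sigma_{ij}\,u_{j,a_j(p)}\Big).
\]
Call $p$ a \emph{survivor} if $\psi_p(u)=1$. A matching record always survives. Any other record survives with probability $4^{-\lambda}$.

\paragraph{The encoding.}
Let $\K$ be a field of characteristic $2$ whose elements are a sufficiently large constant factor longer than a record. Then $|\K|\ge n^{C'd}$ for a constant $C'$ of our choice. Regard the records $p_1,p_2,\dots$ of the chunk as nonzero elements $x_1,x_2,\dots$ of $\K$. Fix distinct nonzero $\zeta_1,\dots,\zeta_g\in\K$, draw $\xi\in\K$ uniformly, and let
\[
y_0(u)=\sum_i\psi_{p_i}(u)\,x_i\,\xi^i,\qquad y_t(u)=\sum_i\psi_{p_i}(u)\,x_i\,\zeta_i^{\,t}\quad(1\le t\le2g).
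\]
These are a fingerprint and the Reed--Solomon syndromes of the vector $(\psi_{p_i}(u)x_i)_i$, whose nonzero entries are the survivors. On Boolean inputs, each $y_t$ is a multilinear polynomial in $u$ of degree at most $2\lambda$.

Cut the sequence $y_0,\dots,y_{2g}$ into \emph{pages} of $NB$ polynomials, padding the last with zeros. View a page as $N$ polynomials with coefficients in $\K^B$. By grouping bits, embed $\K^B$ additively in an $\F$-vector space $V$ whose elements fill $O(1)$ blocks. Evaluation at a Boolean point only adds coefficients, so it commutes with this embedding. For each page we store the table of Lemma~\ref{tables}. A chunk then occupies a small number of blocks, and the values of one page can be obtained with $O(|Z|)=O(\omega N)$ I/Os.

\paragraph{The query.}
Work in rounds, obtaining the values of the first $1,2,4,\dots$ pages. In each round, let $s\le g$ be the largest integer such that $y_0(u),\dots,y_{2s}(u)$ are known. Any $2s$ columns of the matrix $(\zeta_i^{\,t})_{1\le t\le2s}$ are linearly independent. So at most one vector with at most $s$ nonzero entries has the syndromes $y_1(u),\dots,y_{2s}(u)$. If there is such a candidate and it also has fingerprint $y_0(u)$, accept it and stop.

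A candidate does not depend on $\xi$. A wrong candidate is therefore accepted with probability at most $g/|\K|$, since $\xi$ would have to be a root of a nonzero polynomial of degree at most $g$. There will be $n^{O(1)}$ chunks, each with $O(\lambda)$ rounds and $b^D=n^{O(d)}$ possible thresholds. For large $C'$, with probability at least $1-1/(4n)$, no wrong candidate is ever accepted.

If the chunk has $K$ survivors, the true vector is accepted as soon as $s\ge K$. This takes $O(1+K/(NB))$ pages, so the survivors are retrieved in
\begin{equation}\label{chunkcost}
O\big(\omega\,(N+K/B)\big)\ \text{I/Os}.
\end{equation}

\subsection{Dominance queries}\label{sec:tree}

\paragraph{The tree.}
A node is a triple $(X,j,t)$ with $X\subseteq P$, and the root is $(P,1,0)$. If $t=\lambda$, the node is a \emph{list leaf} and stores $X$ contiguously. If $t<\lambda$ and $j=D+1$, it is a \emph{grid leaf}. Any other node splits $X$ into $b$ slabs $X_1,\dots,X_b$ that are consecutive in order $j$ and have at most $\lceil|X|/b\rceil$ points each. It stores the last record of each nonempty slab. Its children are
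\begin{itemize}
\item the \emph{forward child} $(X,j+1,t)$, in whose subtree the points of $X_a$ have label $a_j=a$, and
\item the \emph{slab children} $(X_a,j,t+1)$ for $a\in[b]$.
\end{itemize}
In a grid leaf all $D$ labels are defined. We cut its set into chunks, all but one of size $g$, and store them as in Section~\ref{sec:grid}.

A path to a leaf is determined by the multiset of at most $\lambda$ orders in which it takes a slab child, together with the slabs taken. There are $F$ such multisets. So the number of nodes is small, and each point lies in at most $F$ leaves. Since $g\ge B$, the space is a small multiple of $\lceil n/B\rceil$ blocks.

\paragraph{The query.}
At an internal node $(X,j,t)$, let $\tau_j$ be the index of the first slab not contained in $I_j$, or $b$ if there is none. Earlier slabs are contained in $I_j$, and later slabs are disjoint from it. Visit the slab child for $X_{\tau_j}$, and visit the forward child with threshold $\tau_j$. Read every visited list leaf. Query every chunk of every visited grid leaf with the thresholds on its path.

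Each answer $p$ has a \emph{home} among the visited leaves: starting at the root, go to the slab child if $p\in X_{\tau_j}$, and to the forward child otherwise. If the home is a grid leaf, then $p$ matches there. Conversely, a point that matches in a visited grid leaf is an answer, and that leaf is its home. So every answer is retrieved, and there are at most $k$ matches in total. We output a retrieved record if it is an answer and the current leaf is its home. Both conditions can be tested with the slab boundaries held in memory.

\paragraph{The cost.}
A query visits at most $\binom{D+t-1}{t}$ leaves with third component $t$, each of size at most $n/b^t+1$, and at most $F$ leaves in all. Since $\lambda\le D/2$, we have $F\le(3eD/2\lambda)^\lambda\le(b/2)^\lambda$. The visited list leaves therefore hold at most $n/2^\lambda+F$ points. The visited grid leaves hold at most
\[
n\sum_{t\ge0}\binom{D+t-1}{t}b^{-t}+F=n(1-1/b)^{-D}+F\le2^\lambda n+F
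\]
points, which form at most $n/(2^\lambda NB)+2F$ chunks.

Fix a query and let $W$ be the total number of survivors that do not match. This is a sum of independent variables in $[0,g]$, one for each visited chunk, and $\mathbb EW\le n/2^\lambda+F$. By~\eqref{chernoff} and a union bound over the $(n+1)^D$ queries, with probability at least $1-1/(4n)$ every query has
\[
W\le6(n/2^\lambda+F)+g(D+3)\log(n+1).
\]
Now sum~\eqref{chunkcost} over the visited chunks. They have at most $k+W$ survivors, and $g/B$ is small, so the sum is $O(\omega(k+n/2^\lambda)/B+R\log n)$. This also covers reading the list leaves and the internal nodes. Chunks are processed one at a time, so memory for $RB$ records is enough. This proves Theorem~\ref{general} for dominance queries.

\subsection{Nearest neighbor queries}\label{sec:knn}

Given $q$, rank the points lexicographically by the key $(\|p-q\|_\infty,\id(p))$. A point has key at most $(r,i)$ exactly when $(\pm(p_j-q_j),\id(p))\le(r,i)$ for all $j$ and both signs. Hence every prefix of the ranking is the answer to a dominance query. It remains to find a prefix of suitable length.

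Let $s=2^\lambda$. During preprocessing, store a sample that contains each point independently with probability $1/s$. For a query, put $K=k+C''sd\log n$, where $C''$ is a large constant. By Chernoff's bound and a union bound over all $k$ and all dominance queries, the following hold with probability at least $1-1/(4n)$:
\begin{itemize}
\item the sample has size $O(n/s+d\log n)$;
\item a dominance query with at most $K$ answers has fewer than $2K/s$ sampled answers;
\item a dominance query with at least $8K$ answers has at least $\lceil2K/s\rceil$ sampled answers.
\end{itemize}
Select the $\lceil2K/s\rceil$th sample point in the ranking. The prefix ending at this point has more than $K$ and at most $8K+1$ points. If the sample is too short, then $n<8K$ and we take all of $P$. Report the prefix and select its first $k$ points. Selection takes a linear number of I/Os, and $K-k$ is a small multiple of $\log n$. This completes the proof of Theorem~\ref{general}.

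\begin{proof}[Proof of Theorem~\ref{upper}]
Put $\Gamma=2\kappa/\gamma\ge16$ and $\delta=\gamma/x$, where $x=C_1\varphi(\Gamma)$ for a large constant $C_1$. Let $\lambda=\lfloor\delta\log n\rfloor\le d$. If $\lambda=0$, a scan suffices. Otherwise $\mu\le32\kappa/\delta=16\Gamma x$. Since $\varphi(16\Gamma x)=O(\varphi(\Gamma)+\varphi(x))$, we have $C\varphi(\mu)\le x$ when $C_1$ is large. Hence $R\le n^\gamma$.

Apply Theorem~\ref{general}. We have $n/2^\lambda\le2n^{1-\delta}$ and $R\log n=O(n^{3/8})=O(n^{1-\delta}/B)$. Finally $\nu\ge\kappa^2$, so $\omega\le1+\sqrt{\log n}/\kappa^2$. This is at most $2$ if $d\ge\log^{5/4}n$.
\end{proof}

\paragraph{Running time on a word RAM:}
Let $B=1$ and let records have $O(d\log n)$ bits. Each address $h_z(u)$ can be computed in $\mathrm{poly}(d)$ time. The map $\Pi$ is interpolation in one variable at a time, followed by a selection of coefficients, and costs $\mathrm{poly}(d)$ operations per lookup. Decoding $2s$ syndromes takes $s\cdot\mathrm{poly}(d\log n)$ time, using the fast Euclidean algorithm, root finding in characteristic $2$, and a fast Vandermonde solver~\cite{vzGG}. So the query time exceeds the I/O bound by a factor $\mathrm{poly}(d\log n)$.

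For preprocessing, the random choices in Section~\ref{sec:tables} succeed with constant probability and can be checked in time $R^{O(1)}$. The functions $G_{X,\alpha}$ can be tabulated in the same time, with Lemma~\ref{straighten} carried out by dynamic programming over monomials. The expected preprocessing time is thus $nR^{O(1)}\mathrm{poly}(d\log n)$. After increasing $C_1$, this is $n^{1+\gamma}\mathrm{poly}(d\log n)$.

\section{Lower bound for indexing schemes}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $w=\lceil\log n\rceil$, and split the $d=64aw$ coordinates into $w$ groups of size $64a$. Choose $n$ points in $\{0,1\}^d$ independently, each with a single $1$ at a random position in every group.

Reveal the ones of $a$ given points one at a time. Each repeats an earlier position with conditional probability at most $1/64$. So the probability that their supports cover fewer than $aw/2$ coordinates is at most $2^{aw}64^{-aw/2}=4^{-aw}$. There are at most $2^{aw}$ sets of $a$ points. Two points coincide with probability at most $n^{-6}$. We may therefore fix $n$ distinct points of which any $a$ cover at least $aw/2$ coordinates.

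Let $\beta=2k/n$, and let $Y\subseteq[d]$ contain each coordinate independently with probability $\beta^{1/w}$. Define $q_j=1/2$ for $j\in Y$, and $q_j=-1/2$ otherwise. A point whose support lies in $Y$ has distance $1/2$ from $q$, and we call it \emph{near}. Every other point has distance $3/2$.

The expected number of near points is $\beta n=2k$, and there are never more than $n$. So with probability at least $k/n\ge1/n$ there are $k$ or more. On the other hand, a given block contains $a$ near points with probability at most
\[
B^a\beta^{a/2}\le\beta^{a/4}\le\frac1{2Sn}.
\]
By a union bound over the $S$ blocks, some query has at least $k$ near points while every block contains fewer than $a$ of them. As $c<3$, a valid answer consists of $k$ near points, and covering it takes at least $k/a$ blocks.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{separation}]
Let $k=\lceil n^{1-\varepsilon}\rceil$, $S=n^A$ and $B\le n^{\varepsilon/5}$. For large $n$, Theorem~\ref{lower} applies with $a=O(A/\varepsilon)$. It gives the lower bound $\Omega(k)$ in dimension $\kappa\log n$, where $\kappa=O(A/\varepsilon)$. In this dimension Theorem~\ref{upper} has $\delta=\Omega(\gamma/\varphi(2\kappa/\gamma))$. For fixed $A$ and $\gamma$, this decreases only polylogarithmically in $1/\varepsilon$. Hence $\delta\ge\varepsilon$ once $\varepsilon$ is small enough, and then $n^{1-\delta}\le k$.
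\end{proof}

\section{Conclusion and open problems}\label{sec:open}

For $k$-NN in $\ell_\infty$, the indexability model can overstate the I/O complexity by almost the whole block size. The tables responsible for this also bring single queries close to the best known offline bound.

It would be natural to remove the factors $\log\log\kappa$ and $\sqrt{\log n}$ from Theorem~\ref{upper}. The main question we leave open concerns small outputs. Lemma~\ref{tables} pays off only when a query needs many values, and we do not know whether coding can report $k=n^{0.1}$ neighbors in about $k/B$ I/Os, for $B=k$ and in space $n^{O(1)}$ with an exponent independent of $\kappa$, even when the search is free.

\end{document}
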